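\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\h}{\mathcal H}
\newcommand{\hn}{\mathcal H^{\otimes n}}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}{\Large\bf The range of the symmetrization operator for $Q$-deformed and braided commutation relations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
In the Fock representation of the $Q$-deformed commutation relations
$$\partial_s\partial^\dag_t=Q(s,t)\partial_t^\dag\partial_s+\delta(s,t),\qquad |Q(s,t)|\le1,$$
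the scalar product of $n$ particles is given by a positive operator $\PP_n$. Bo\.zejko, Lytvynov and Wysocza\'nski proved that the closure of the range of $\PP_n$ consists of the $Q$-quasisymmetric functions. We determine the range itself, and the range of every power $\PP_n^\theta$ with $0<\theta\le1$. It is described by finitely many conditions on iterated commutators, one for each bracketing of $n$ letters. The description comes with two-sided norm estimates whose constants depend only on $n$. It holds for every self-adjoint contraction satisfying the Yang--Baxter equation, and more generally for every finite Coxeter group. For the $Q$-deformed relations, we identify the completed $n$-particle space as a weighted $L^2$-space, and we find the order of magnitude of all $n!$ eigenvalues of the Gram matrix, uniformly in $Q$. The interval $0<\theta\le1$ cannot be enlarged, no type of bracketing can be omitted, and the growth $e^{O(n\log n)}$ of the constants cannot be lowered.
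}

\section{Introduction}

This paper is concerned with the $n$-particle spaces of the Fock representation of the $Q$-deformed commutation relations ($Q$-CR)
\begin{equation}\label{QCR}
\partial_s\partial^\dag_t=Q(s,t)\partial_t^\dag\partial_s+\delta(s,t),\quad s,t\in T.
\end{equation}
The space $T$ is locally compact Polish and carries a Radon measure $\sigma$. The function $Q$ is measurable, with $Q(s,t)=\overline{Q(t,s)}$ and $|Q(s,t)|\le1$. Put $\h:=L^2(T\to\mathbb C,\sigma)$ and
\begin{equation}\label{PsiQ}
(\Psi f)(s,t):=Q(s,t)f(t,s),\quad f\in\h^{\otimes2}.
\end{equation}
Let $\Psi_k$ be the operator $\Psi$ acting in the factors $k$ and $k+1$ of $\hn$. These operators are self-adjoint contractions and satisfy the braid relations. Multiplying them along a reduced word for $\pi\in S_n$ gives an operator $\Psi_\pi$. The norm of an $n$-particle vector is then
\begin{equation}\label{Focknorm}
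\|f\|^2_{\mathcal F_n(\h)}=(\PP_nf,f)_{\hn},\qquad \PP_n:=\sum_{\pi\in S_n}\Psi_\pi .
\end{equation}

For constant $Q=q\in(-1,1)$, positivity of \eqref{Focknorm} was proved by Bo\.zejko and Speicher \cite{BS91}, see also Zagier \cite{Z}. The case $|Q|\equiv1$, which contains the anyons, is due to Liguori and Mintchev \cite{LM}. In \cite{BS94}, Bo\.zejko and Speicher proved that $\PP_n\ge0$ for every self-adjoint contraction $\Psi$ in $\h^{\otimes2}$ that satisfies the Yang--Baxter equation, and that $\PP_n$ is invertible if $\|\Psi\|<1$. For $\|\Psi\|=1$, J{\o}rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS} showed that $\Ker(\PP_n)$ is the closed span of the spaces $\Ker(\one+\Psi_k)$.

Bo\.zejko, Lytvynov and Wysocza\'nski \cite{BLW} constructed the Fock representation of \eqref{QCR} for a general $Q$. Their main theorem \cite[Theorem~7]{BLW} says that $\mathcal F_n(\h):=\overline{\Ran(\PP_n)}$ is the space of {\it $Q$-quasisymmetric} functions, i.e., of those $f\in\hn$ for which
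$$f(t_1,\dots,t_n)=Q(t_k,t_{k+1})f(t_1,\dots,t_{k+1},t_k,\dots,t_n)$$
holds, for each $k$, almost everywhere on the set $\{|Q(t_k,t_{k+1})|=1\}$. Daletskii, Kalyuzhny, Lytvynov and Proskurin \cite{DKLP} extended this to an arbitrary $\Psi$. In their theorem the condition reads $(\one-\Psi_k)f\in\overline{\Ran(\one-\Psi_k^2)}$.

These results describe the closure of the range. So they tell us which vectors have norm zero, but not how large the norm \eqref{Focknorm} is otherwise. This matters for the Fock space itself. By the open mapping theorem, $\mathcal F_n(\h)$ is complete in the norm \eqref{Focknorm} only if $\Ran(\PP_n)$ is closed. In general one has to pass to a completion, as is done abstractly in \cite{BS94}. Take, for instance, $T=\mathbb R^d$ with the Lebesgue measure and $Q(s,t)=e^{-|s-t|}$. Then every function is $Q$-quasisymmetric, exactly as for $Q=0$. But $\PP_2$ is not invertible, and the two-particle Hilbert space is larger than $\h^{\otimes 2}$.

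We remove the closure. With each bracketing $\tau$ of $n$ letters, such as $[[x_1,x_2],x_3]\,x_4\,[x_5,x_6]$, we associate an iterated commutator $D_\tau$ and a weight $W_\tau\ge0$. Both are explicit operators in $\hn$. Our main result, Theorem~\ref{main}, states that for every self-adjoint contractive Yang--Baxter operator and every $0<\theta\le1$,
\begin{equation}\label{intro}
\Ran(\PP_n^\theta)=\big\{f\in\hn:\ D_\tau f\in\Ran(W_\tau^\theta)\text{ for all }\tau\big\}.
\end{equation}
The natural norms of the two sides are equivalent, with constant $(3n)^{4n}$ whatever $\Psi$ is. For $\theta=1$, formula \eqref{intro} gives the range of $\PP_n$. For $\theta=\frac12$, it gives the norm \eqref{Focknorm} by duality. No spectral gap is assumed, and $S_n$ may be replaced by any finite Coxeter group. While the closure of the range is governed by relations between two neighbouring particles, the range itself involves commutators of all orders up to $n$.

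For the $Q$-CR, $\PP_n$ is a direct integral of Gram matrices, on which there is earlier work. Their determinant was computed by Zagier \cite{Z} for one parameter and by Varchenko \cite{V} in general. Meljanac and Svrtan \cite{MS} wrote the inverse matrix as a signed sum over bracketings, and related sums over trees appear in Mizera's paper \cite{M}. For a single parameter $q$, Denham and Hanlon \cite{DH} found the orders of vanishing of the invariant factors at $q=1$. As a consequence of \eqref{intro}, we obtain every eigenvalue up to a constant factor, uniformly in all the parameters.

Our proof starts from the Euler--Solomon formula, in the form used in \cite{BS94}, and from the fact, used in \cite{JPS}, that the square of the operator attached to the longest permutation is central. We also use a factorization in Coxeter groups due to Deodhar \cite{D}. The new steps are the estimates in Lemmas~\ref{domination} and~\ref{parity}.

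The results are stated in Section~2 and proved in Section~3.

\section{The range of $\PP_n$ and the $n$-particle space}

Scalar products are linear in the second argument.

\subsection{Operator $\PP$ and bracketings}

Let $(G,S)$ be a finite Coxeter system with length function $|\pi|$. Let $\Psi_s$, $s\in S$, be self-adjoint contractions in a complex Hilbert space $\mathfrak H$ that satisfy the braid relations of $G$. For a reduced word $\pi=s_1\dotsm s_m$, the operator $\Psi_\pi:=\Psi_{s_1}\dotsm\Psi_{s_m}$ depends only on $\pi$. We have $\Psi_\pi^*=\Psi_{\pi^{-1}}$, and $\Psi_{\pi\rho}=\Psi_\pi\Psi_\rho$ whenever $|\pi\rho|=|\pi|+|\rho|$. The setting of the Introduction is $\mathfrak H=\hn$, $G=S_n$, $S=\{\pi_1,\dots,\pi_{n-1}\}$, where $\pi_k=(k,k+1)$.

For $J\subset S$, let $G_J$ be the subgroup generated by $J$ and let $\omega_J$ be its longest element. We put
$$\PP_J:=\sum_{\pi\in G_J}\Psi_\pi,\qquad \Delta_J:=(-1)^{|J|}\Psi_{\omega_J}.$$
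Since $\omega_J$ is an involution, $\Delta_J$ is a self-adjoint contraction. So we may define
$$E_J:=\chi_{(0,1]}(\Delta_J),\qquad \ve_J:=\one-|\Delta_J|,$$
where $\chi$ stands for an indicator function. For $J=S$ we write $\PP$, $\omega$ and $\ve$. Thus $\PP=\PP_n$ when $G=S_n$.

\begin{thm}[{\cite[Theorems 2.2--2.4]{BS94}}]\label{BS}
We have $\PP\ge0$. If $\|\Psi_s\|<1$ for all $s\in S$, then $\PP$ has a bounded inverse.
\end{thm}

The next lemma is elementary, compare with \cite[Section~3]{JPS}.

\begin{lemma}\label{central} Let $J\subset S$.

(i) For $s\in J$, we have $\Psi_s\Delta_J=\Delta_J\Psi_{\omega_Js\omega_J}$. Hence $\Delta_J$ commutes with $\PP_J$, and $|\Delta_J|$ commutes with every $\Psi_s$, $s\in J$.

(ii) For $\rho\in G_J$, we have $\Delta_J^2\le\Psi_\rho\Psi_\rho^*\le\one$. If $I\subset J$, then $\ve_I$ and $\ve_J$ commute and $0\le\ve_I\le\ve_J\le\one$.
\end{lemma}

We regard $S$ as a graph in which two generators are adjacent if they do not commute. A {\it bracketing} is a family $\tau$ of connected subsets of $S$ obtained by the following rules.
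\begin{itemize}
\item The empty family is a bracketing with support $\varnothing$.
\item Let $\tau$ be a bracketing with support $J$, let $s\in S\setminus J$, and let $I$ be the connected component of $J\cup\{s\}$ that contains $s$. Then $\tau\cup\{I\}$ is a bracketing with support $J\cup\{s\}$.
\end{itemize}
The bracketings with support $J$ are the maximal nested sets of $J$ in the sense of De~Concini and Procesi \cite{DP}. Such a bracketing has $|J|$ members, and its maximal members are the components of $J$. Two members are either nested, or disjoint and elementwise commuting. We define
$$D_\tau:=\prod_{I\in\tau}E_I,\qquad W_\tau:=\prod_{I\in\tau}\ve_I,$$
where in $D_\tau$ smaller sets stand to the left of larger ones. The factors of $W_\tau$ commute by Lemma~\ref{central}, so $W_\tau\ge0$. For the empty bracketing, $D_\tau=W_\tau=\one$.

For $G=S_n$, we think of $\{\pi_a,\dots,\pi_{b-1}\}$ as a bracket around the letters $x_a,\dots,x_b$ of the word $x_1\dotsm x_n$. The second rule then joins two neighbouring blocks $y$ and $z$ into $[y,z]$. We denote the resulting expression by $\ell_\tau$. For $n=3$, these expressions are
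$$x_1x_2x_3,\quad [x_1,x_2]x_3,\quad x_1[x_2,x_3],\quad [[x_1,x_2],x_3],\quad [x_1,[x_2,x_3]].$$

\subsection{The range of $\PP^\theta$}

For a bounded operator $A\ge0$ and $\theta>0$, we write
$$\|A^{-\theta}f\|:=\inf\{\|h\|:\ A^\theta h=f\}\in[0,\infty].$$
This number is finite exactly when $f\in\Ran(A^\theta)$. By the Riesz representation theorem, for $c<\infty$,
\begin{equation}\label{Riesz}
\|A^{-\theta}f\|\le c\quad\Longleftrightarrow\quad |(f,g)|\le c\,\|A^\theta g\|\ \text{ for all }g.
\end{equation}

\begin{thm}\label{main}
Let $0<\theta\le1$. A vector $f\in\mathfrak H$ belongs to $\Ran(\PP^\theta)$ if and only if
\begin{equation}\label{cond}
D_\tau f\in\Ran(W_\tau^\theta)
\end{equation}
for every bracketing $\tau$. Moreover, with $N(f):=\max_\tau\|W_\tau^{-\theta}D_\tau f\|$, we have
\begin{equation}\label{twosided}
C^{-1}N(f)\le\|\PP^{-\theta}f\|\le C\,N(f),\quad f\in\mathfrak H,
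\end{equation}
where $C:=|G|\,|S|!\,(36|\omega|+27)^{|S|}$. For $G=S_n$, we have $C\le(3n)^{4n}$.
\end{thm}

For $\tau=\{\{s\}\}$, condition \eqref{cond} means that $f\in\Ran((\one+\Psi_s)^\theta)$. These conditions are the counterpart of those in \cite{JPS,BLW,DKLP}. The conditions with several brackets have no counterpart there.

The dual form of Theorem~\ref{main} describes the norm \eqref{Focknorm}, which is the case $\theta=\frac12$ of the following statement.

\begin{cor}\label{dual}
Let $0<\theta\le1$ and
$$M(f):=\inf\Big\{\sum_\tau\|W_\tau^\theta g_\tau\|:\ g_\tau\in\mathfrak H,\ f=\sum_\tau D_\tau^*g_\tau\Big\}.$$
Then $C^{-1}M(f)\le\|\PP^\theta f\|\le C\,M(f)$ for all $f\in\mathfrak H$.
\end{cor}

\begin{rem}
The relations between creation operators found in \cite{BLW} say that a $Q$-commutator has norm zero where $|Q|=1$. Corollary~\ref{dual} is the quantitative form of these relations. Each bracket $I$ contributes a factor $\ve_I^{1/2}$ to the Fock norm, and there is no other reason for the Fock norm of a vector to be small.
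\end{rem}

\subsection{The case of the $Q$-CR}

Let now $\Psi$ be given by \eqref{PsiQ}. After a change on a null set, $Q$ is defined and Hermitian everywhere. For $\bt=(t_1,\dots,t_n)\in T^n$ and $i\ne j$, we write
$$\bt_\pi:=(t_{\pi(1)},\dots,t_{\pi(n)}),\qquad q_{ij}:=|Q(t_i,t_j)|,\qquad d_{ij}:=1-q_{ij}.$$
Put $U:=Q/|Q|$ where $Q\ne0$, and $U:=1$ elsewhere. Let $\Gamma_\pi$ be the operators $\Psi_\pi$ built from $U$ instead of $Q$. Since $|U|\equiv1$, they form a representation of $S_n$ on the functions on $T^n$, and $|(\Gamma_\pi f)(\bt)|=|f(\bt_\pi)|$.

Let $\mathcal A_n$ be the Hilbert space with the orthonormal basis of words $x_\pi:=x_{\pi(1)}\dotsm x_{\pi(n)}$, $\pi\in S_n$. Reading $[y,z]$ as $yz-zy$, we regard $\ell_\tau$ as an element of $\mathcal A_n$. Let $\ell_{\tau,\pi}$ be the result of putting the brackets of $\tau$ on the word $x_\pi$. We call these expressions {\it commutator monomials}. The {\it weight} of a commutator monomial $\ell$ is
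$$w_\ell(\bt):=\prod_A\ \max_{i,j\in A,\ i\ne j}d_{ij},$$
where $A$ runs through the sets of indices enclosed by the brackets of $\ell$. We abbreviate $w_\tau:=w_{\ell_\tau}$, so that $w_{\ell_{\tau,\pi}}(\bt)=w_\tau(\bt_\pi)$. Finally, let $L_\tau$ be the operator obtained from $\ell_\tau$ by replacing each word $x_\pi$ with $\Gamma_\pi$. For example, $\ell_\tau=[x_1,x_2]x_3$ gives $w_\tau=1-|Q(t_1,t_2)|$ and
$$(L_\tau f)(\bt)=f(t_1,t_2,t_3)-U(t_1,t_2)f(t_2,t_1,t_3).$$

Below, $0/0:=0$ and $c/0:=\infty$ for $c>0$. The notation $a\asymp b$ means that $c_n^{-1}a\le b\le c_na$ with a constant $c_n$ depending only on $n$.

\begin{thm}\label{Qrange}
Let $0<\theta\le1$. A function $f\in\hn$ belongs to $\Ran(\PP_n^\theta)$ if and only if, for every bracketing $\tau$,
\begin{equation}\label{Hardy}
\int_{T^n}\frac{|(L_\tau f)(\bt)|^2}{w_\tau(\bt)^{2\theta}}\,\sigma^{\otimes n}(d\bt)<\infty .
\end{equation}
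\end{thm}

For $Q(s,t)=e^{-|s-t|}$, the operators $L_\tau$ are iterated differences, and each bracket contributes to $w_\tau$ a factor comparable to $\min(1,\operatorname{diam}\{t_i:i\in A\})$.

\begin{rem}
Theorem~\ref{Qrange} contains \cite[Theorem~7]{BLW}. Indeed, the conditions \eqref{Hardy} with one bracket force $f$ to be $Q$-quasisymmetric. Conversely, let $f$ be $Q$-quasisymmetric. If $w_\tau(\bt)=0$, then $\ell_\tau$ contains a bracket $[x_k,x_{k+1}]$ with $q_{k,k+1}=1$, and $\ell_\tau$ is a signed sum of terms $y[x_k,x_{k+1}]z$ with words $y,z$. Hence $L_\tau f=0$ a.e.\ on $\{w_\tau=0\}$. Multiply $f$ by the indicator of the symmetric set on which no $d_{ij}$ lies in $(0,1/m)$. The product satisfies \eqref{Hardy}, and it converges to $f$ as $m\to\infty$.
\end{rem}

To describe the completed $n$-particle space, we select $n!$ commutator monomials at each point $\bt$. Order the pairs $\{i,j\}$ so that $d_{ij}$ is nonincreasing, breaking ties lexicographically. We call a commutator monomial {\it admissible} if it has the following two properties.
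\begin{itemize}
\item For each of its brackets $[y,z]$, if $\{i<j\}$ is the first pair of indices enclosed by this bracket, then $x_i$ occurs in $y$ and $x_j$ occurs in $z$.
\item Its factors (the outermost brackets and the letters outside all brackets) are arranged by increasing smallest index.
\end{itemize}
Let $\mathcal B(\bt)$ be the set of admissible monomials. This is a variant of the Poincar\'e--Birkhoff--Witt bases and of the tree bases of the free Lie algebra, see e.g.\ \cite{W}.

For a function $f$ on $T^n$, we put
$$\hat f(\bt):=\sum_{\pi\in S_n}(\Gamma_\pi f)(\bt)\,x_\pi\in\mathcal A_n.$$
Let $V(\bt)$ be the Gram matrix whose entry $(\pi,\rho)$ is the product of the $q_{ij}$ over all pairs $\{i,j\}$ such that $x_i$ and $x_j$ stand in different orders in $x_\pi$ and $x_\rho$. We will see that $\widehat{\PP_nf}=V\hat f$.

\begin{thm}\label{model}
(i) For each $\bt\in T^n$, the set $\mathcal B(\bt)$ is a basis of $\mathcal A_n$. Let $\lambda_1\ge\dots\ge\lambda_{n!}$ be the eigenvalues of $V(\bt)$, and let $w_{(1)}\ge\dots\ge w_{(n!)}$ be the weights of the elements of $\mathcal B(\bt)$. Then $\lambda_k\asymp w_{(k)}$ for all $k$.

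(ii) Write $\hat f(\bt)=\sum_{b\in\mathcal B(\bt)}f_b(\bt)\,b$. Then, for $f\in\hn$,
\begin{equation}\label{weighted}
(\PP_nf,f)_{\hn}\asymp\int_{T^n}\sum_{b\in\mathcal B(\bt)}w_b(\bt)\,|f_b(\bt)|^2\,\sigma^{\otimes n}(d\bt).
\end{equation}
The completion of $\mathcal F_n(\h)$ is the space of all measurable functions $f$ on $T^n$ for which the integral in \eqref{weighted} is finite, modulo those for which it is zero.
\end{thm}

For instance, if $n=3$ and $d_{12}\ge d_{13}\ge d_{23}$, the six eigenvalues are comparable to $1$, $d_{12}$, $d_{13}$, $d_{23}$, $d_{12}d_{13}$ and $d_{12}d_{23}$.

\subsection{Discrete setting: sharpness of the results}

Two bracketings $\tau,\tau'$ for $S_n$ are of the same {\it type} if $\ell_{\tau'}$ arises from $\ell_\tau$ by interchanging the two entries of some brackets and renumbering the letters. In the next proposition, $T$ is at most countable and $\sigma$ is the counting measure.

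\begin{prop}\label{sharp}
(i) There exist $Q$ and $f\in\h^{\otimes3}$ such that \eqref{cond} holds for all $\tau$ and all $\theta>0$, but $f\notin\Ran(\PP_3^\theta)$ for every $\theta>1$.

(ii) Let $0<\theta\le1$ and let $\tau$ be a nonempty bracketing for $S_n$. There exist $Q$ and $f\in\hn$ such that \eqref{cond} fails for $\tau$ and holds for all bracketings of the other types.

(iii) For $G=S_n$, the quotient $N(f)/\|\PP_n^{-\theta}f\|$ takes both of the values $1$ and $(n!)^\theta$.
\end{prop}

So, for fixed $\theta$, the logarithm of the best constant in \eqref{twosided} has the exact order $n\log n$. We have not tried to optimize the exponent $4$ in Theorem~\ref{main}.

\section{Proofs}

We use the following standard facts on finite Coxeter groups, see \cite[Chapter~2]{BB}. We have $|\rho\omega|=|\omega\rho|=|\omega|-|\rho|$ and $\omega S\omega=S$. Let $G^J$ be the set of shortest representatives of the cosets $G_J\rho$. Each element of $G$ is uniquely written as $\pi\rho$ with $\pi\in G_J$ and $\rho\in G^J$, and then $|\pi\rho|=|\pi|+|\rho|$. If every $s\in J$ shortens $\pi\rho$ from the left, then $\pi=\omega_J$. The factorization gives
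\begin{equation}\label{factor}
\PP=\PP_JX_J,\qquad X_J:=\sum_{\rho\in G^J}\Psi_\rho,\qquad\|X_J\|\le[G:G_J].
\end{equation}

We also need the Heinz--Kato inequality \cite{K}. If $A,B\ge0$ are bounded, $B$ is invertible and $\|D\|\le1$, then
\begin{equation}\label{Heinz}
\|A^\theta DB^{-\theta}\|\le\|ADB^{-1}\|^\theta,\quad 0\le\theta\le1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{central}]
Put $s':=\omega_Js\omega_J\in J$. Since $s\omega_J=\omega_Js'$ has length $|\omega_J|-1$, we get $\Psi_{\omega_J}=\Psi_s\Psi_{s\omega_J}=\Psi_{s\omega_J}\Psi_{s'}$. Therefore $\Psi_s\Psi_{\omega_J}=\Psi_s\Psi_{s\omega_J}\Psi_{s'}=\Psi_{\omega_J}\Psi_{s'}$. The map $s\mapsto s'$ is an involutive automorphism of $(G_J,J)$, so (i) follows.

For $\rho\in G_J$, we have $\Psi_{\omega_J}=\Psi_\rho\Psi_{\rho^{-1}\omega_J}$, whence $\Delta_J^2\le\Psi_\rho\Psi_\rho^*$. Taking $\rho=\omega_I$ and using (i), we obtain the rest of (ii).
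\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{twosided}. Until the last step, we assume that $\|\Psi_s\|<1$ for all $s$. Then the operators
$$Z_J:=\PP_J^{-1},\qquad Z:=Z_S,\qquad A_\tau:=W_\tau^{-\theta}D_\tau$$
are bounded, and $Z_J=X_JZ$ by \eqref{factor}.

We first record three properties of $A_\tau$. Let $\tau$ have support $J$. If $\tau\cup\{I\}$ arises from $\tau$ by adding a generator $s$, then $\ve_I$ commutes with all $\Psi_{s'}$, $s'\in J\cup\{s\}$. Hence
\begin{equation}\label{add}
A_{\tau\cup\{I\}}=A_\tau\,\ve_I^{-\theta}E_I=\ve_I^{-\theta}A_\tau E_I.
\end{equation}

Next, let $F$ be a union of components $I_1,\dots,I_m$ of $J$. These are maximal members of $\tau$, so $D_\tau E_{I_i}=D_\tau$. The operator $\Delta_F$ is the product of the commuting operators $\Delta_{I_i}$, so $E_{I_1}\dotsm E_{I_m}\le E_F$. Therefore,
\begin{equation}\label{top}
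A_\tau E_F=A_\tau,\qquad A_\tau\Delta_F=|\Delta_F|A_\tau .
\end{equation}

Finally, let $\rho\in G^J$ and $\rho^{-1}J\rho\subset S$. For $s\in J$, the element $s\rho=\rho(\rho^{-1}s\rho)$ has length $|\rho|+1$, so $\Psi_s\Psi_\rho=\Psi_\rho\Psi_{\rho^{-1}s\rho}$. An operator that intertwines two self-adjoint operators also intertwines their bounded Borel functions. Hence
\begin{equation}\label{move}
A_\tau\Psi_\rho=\Psi_\rho A_{\rho^{-1}\tau\rho},
\end{equation}
where $\rho^{-1}\tau\rho$ is a bracketing with support $\rho^{-1}J\rho$. By Lemma~\ref{central}, formula \eqref{move} holds for $\rho=\omega$ as well.

The first lemma shows that the bound $\|Z_Jf\|\le[G:G_J]\,\|Zf\|$ survives when both sides are multiplied by factors that may be very small.

\begin{lemma}\label{domination}
Let $S\ne\varnothing$, $J\subset S$ and $\eta=\pm1$. Then
$$\|(\one+\eta\Psi_{\omega_J})Z_Jf\|\le3\,[G:G_J]\,\|(\one+\eta\Psi_\omega)Zf\|,\quad f\in\mathfrak H.$$
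\end{lemma}

\begin{proof}
Let $\rho\in G^J$. For $\pi\in G_J$, we have $|\pi\rho\omega|=|\omega|-|\pi|-|\rho|$. So $\rho':=\omega_J\rho\omega$ belongs to $G^J$, the map $\rho\mapsto\rho'$ is an involution of $G^J$, and the lengths add in the product $\omega=\rho^{-1}\omega_J\rho'$. Thus $\Psi_\omega=\Psi_\rho^*\Psi_{\omega_J}\Psi_{\rho'}$, and
$$\Psi_{\omega_J}X_J-X_J\Psi_\omega=\sum_{\rho\in G^J}(\one-\Psi_\rho\Psi_\rho^*)\Psi_{\omega_J}\Psi_{\rho'}.$$
By Lemma~\ref{central}, the invertible operator $\one-\Psi_\omega^2$ commutes with all $\Psi_s$, and $0\le\one-\Psi_\rho\Psi_\rho^*\le\one-\Psi_\omega^2$. So the right-hand side equals $Y(\one-\Psi_\omega^2)$ with $\|Y\|\le[G:G_J]$. Consequently,
$$(\one+\eta\Psi_{\omega_J})X_J=\big(X_J+\eta Y(\one-\eta\Psi_\omega)\big)(\one+\eta\Psi_\omega).$$
Apply this identity to $Zf$.
\end{proof}

{\it The first inequality in \eqref{twosided}.} Let $\theta=1$. We prove by induction on $|J|$ that, for each bracketing $\tau$ with support $J$,
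\begin{equation}\label{lowind}
\|A_\tau f\|\le c_J\|Z_Jf\|,\qquad c_J:=3^{|J|}|G_J|.
\end{equation}
This is trivial for $J=\varnothing$. Assume it for $\tau$, and let $\tau\cup\{I\}$ arise by adding $s$. Put $K:=J\cup\{s\}$, $I':=I\setminus\{s\}$ and $F:=K\setminus I$. Then $Z_J=Z_{I'}Z_F$, $Z_K=Z_IZ_F$ and $[G_I:G_{I'}]=[G_K:G_J]$. The set $I'$ is a union of components of $J$, and $E_{I'}$ commutes with $Z_J$. We use \eqref{top}, and then Lemma~\ref{domination} for the system $(G_I,I)$, the subset $I'$ and $\eta=(-1)^{|I'|}$. For each $g\in\mathfrak H$, this gives
\begin{align*}
\|A_\tau g\|=\|A_\tau E_{I'}g\|&\le c_J\|E_{I'}Z_Jg\|\\
&\le c_J\|(\one+\Delta_{I'})Z_{I'}Z_Fg\|\le c_K\|(\one-\Delta_I)Z_Kg\|.
\end{align*}
Take $g=\ve_I^{-1}E_If$. Then $(\one-\Delta_I)Z_Kg=E_IZ_Kf$. By \eqref{add}, we obtain \eqref{lowind} for $\tau\cup\{I\}$.

By \eqref{lowind} and \eqref{factor}, we have $\|W_\tau^{-1}D_\tau\PP\|\le3^{|S|}|G|\le C$. Since $\|D_\tau\|\le1$, inequality \eqref{Heinz} yields
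\begin{equation}\label{low}
\|W_\tau^{-\theta}D_\tau\PP^\theta\|\le C,\quad 0<\theta\le1,
\end{equation}
which is the first inequality in \eqref{twosided}.

From now on, $\theta\in(0,1]$ is arbitrary. Reversal of words changes a product of iterated commutators only by a sign and by terms with more brackets. The next lemma is an operator version of this fact.

\begin{lemma}\label{parity}
Let $\kappa:=4|\omega|+3$. For each bracketing $\tau$, each $\eta=\pm1$ and each $f\in\mathfrak H$,
\begin{equation}\label{parb}
\|A_\tau(\one+\eta\Psi_\omega)^\theta f\|\le N(\ve^\theta f)+\|A_\tau f\|+\|A_{\omega\tau\omega}f\|.
\end{equation}
If $\eta=-(-1)^{|\tau|}$, then
\begin{equation}\label{para}
\|A_\tau(\one+\eta\Psi_\omega)^\theta f\|\le\kappa\,N(\ve^\theta f).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta:=N(\ve^\theta f)$. The operator $\ve$ commutes with all $\Psi_s$, so $\|\ve^\theta A_\tau f\|\le\delta$ for every $\tau$. By Lemma~\ref{central}, we also have $\|\ve_Ih\|\le\|\ve_I^\theta h\|\le\|\ve^\theta h\|$ for all $I\subset S$ and $h\in\mathfrak H$. Let $\tau$ have support $J$.

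{\it Step 1.} Let $J\subset K\subset S$ and $\nu:=\omega_J\omega_K$. Then $\nu\in G^J$, $\nu^{-1}J\nu\subset K$ and $\Psi_{\omega_K}=\Psi_{\omega_J}\Psi_\nu$. By \eqref{top} and \eqref{move},
$$A_\tau\big(\Psi_\nu-(-1)^{|J|}\Psi_{\omega_K}\big)=A_\tau(\one-\Delta_J)\Psi_\nu=\ve_J\Psi_\nu A_{\nu^{-1}\tau\nu}.$$
Hence
\begin{equation}\label{step1}
\big\|A_\tau\big(\Psi_\nu-(-1)^{|J|}\Psi_{\omega_K}\big)f\big\|\le\delta.
\end{equation}

{\it Step 2.} Let $K=J\cup\{s\}$ with $s\notin J$, and let $I$ be the component of $K$ that contains $s$. We have $\Delta_K=\Delta_{K\setminus I}\Delta_I$ and $\Delta_I=|\Delta_I|(2E_I-\one)$. So \eqref{top} gives $A_\tau\Delta_K=|\Delta_K|A_\tau(2E_I-\one)$. By \eqref{add},
$$A_\tau(\one+\Delta_K)=\ve_KA_\tau+2|\Delta_K|\,\ve_I^\theta A_{\tau\cup\{I\}},$$
and so $\|A_\tau(\one+\Delta_K)f\|\le3\delta$. In this case, \eqref{step1} reads $\|A_\tau(\Psi_\nu+\Delta_K)f\|\le\delta$. Therefore,
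\begin{equation}\label{step2}
\|A_\tau(\one-\Psi_\nu)f\|\le4\delta,\qquad\nu=\omega_J\omega_{J\cup\{s\}}.
\end{equation}

{\it Step 3.} We claim that
\begin{equation}\label{step3}
\|A_\tau(\one-\Psi_\rho)f\|\le4|\rho|\,\delta\quad\text{if $\rho\in G^J$ and $J_1:=\rho^{-1}J\rho\subset S$}.
\end{equation}
We use induction on $|\rho|$, for all $\tau$ simultaneously, together with the factorization from \cite{D}, whose short proof we include. Let $\rho\ne e$ and choose $s\in S$ with $|s\rho|<|\rho|$. Then $s\notin J$. Put $K:=J\cup\{s\}$ and $\nu:=\omega_J\omega_K$. The lengths add in both products $\omega_J\rho=\rho\,\omega_{J_1}$, so every element of $K$ shortens $\omega_J\rho$ from the left. Hence $\omega_J\rho=\omega_K\rho_1$ with $\rho_1\in G^K$. This means that $\rho=\nu\rho_1$ and $|\rho|=|\nu|+|\rho_1|>|\rho_1|$. By \eqref{move},
$$A_\tau(\one-\Psi_\rho)=A_\tau(\one-\Psi_\nu)+\Psi_\nu A_{\nu^{-1}\tau\nu}(\one-\Psi_{\rho_1}).$$
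The support of $\nu^{-1}\tau\nu$ lies in $K$, and $\rho_1$ conjugates it to $J_1$. So the induction hypothesis applies to the second term, and \eqref{step2} applies to the first. This proves \eqref{step3}.

{\it Step 4.} For $x\in(0,1]$, put $a(x):=\big((1+x)^\theta-(1-x)^\theta\big)/(2x)$, and put $a(0):=0$. Since $(1+x)^\theta\le1+x$ and $(1-x)^\theta\ge1-x$, we have $0\le a\le1$. By the spectral theorem,
$$(\one+\eta\Psi_\omega)^\theta=\ve^\theta+a(|\Psi_\omega|)\,\big(|\Psi_\omega|+\eta\Psi_\omega\big).$$
As $|\Psi_\omega|$ commutes with $A_\tau$, we get
\begin{equation}\label{step4}
\|A_\tau(\one+\eta\Psi_\omega)^\theta f\|\le\delta+\big\|A_\tau\big(|\Psi_\omega|+\eta\Psi_\omega\big)f\big\|.
\end{equation}
Together with \eqref{move} for $\rho=\omega$, this proves \eqref{parb}.

Now let $\eta=-(-1)^{|J|}$. Formula \eqref{step1} with $K=S$ and formula \eqref{step3} with $\rho=\omega_J\omega$ give $\|A_\tau(\one+\eta\Psi_\omega)f\|\le(4|\omega|+1)\delta$. Since $|\Psi_\omega|=\one-\ve$, the last term in \eqref{step4} is at most $(4|\omega|+2)\delta$. This proves \eqref{para}.
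\end{proof}

For $J\subset S$, let $N_J$ be the norm $N$ of the system $(G_J,J)$. Thus $N_J(f)$ is the maximum of $\|A_\tau f\|$ over all $\tau$ whose support lies in $J$.

\begin{lemma}\label{transfer}
Let $S\ne\varnothing$, $\eta=\pm1$, $f\in\mathfrak H$ and $g:=(\one+\eta\Psi_\omega)^{-\theta}f$. Then, for each $J\subset S$,
$$N_J\big((\one+\eta\Psi_{\omega_J})^\theta g\big)\le3\kappa\,N(f).$$
\end{lemma}

\begin{proof}
We have $g=(\one-\eta\Psi_\omega)^\theta\ve^{-\theta}h$, where $h:=(\one+|\Psi_\omega|)^{-\theta}f$ satisfies $N(h)\le N(f)$. Apply Lemma~\ref{parity} with $-\eta$ in place of $\eta$, using \eqref{parb} for the vector $h$ and \eqref{para} for the vector $\ve^{-\theta}h$. We obtain
$$N(\ve^\theta g)\le3N(f),\qquad\text{and}\qquad\|A_\tau g\|\le\kappa N(f)\ \text{ if }(-1)^{|\tau|}=\eta.$$
By Lemma~\ref{central}, $N_J(\ve_J^\theta g)\le N(\ve^\theta g)\le3N(f)$.

Now apply Lemma~\ref{parity} to the system $(G_J,J)$, whose constant is at most $\kappa$. Let the support of $\tau$ lie in $J$. If $(-1)^{|\tau|}=-\eta$, then \eqref{para} bounds $\|A_\tau(\one+\eta\Psi_{\omega_J})^\theta g\|$ by $3\kappa N(f)$. If $(-1)^{|\tau|}=\eta$, then \eqref{parb} bounds it by $(3+2\kappa)N(f)\le3\kappa N(f)$.
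\end{proof}

{\it The second inequality in \eqref{twosided}.} The Euler--Solomon formula (the adjoint of \cite[Lemma~2.6]{BS94}) states that $\sum_{J\subset S}(-1)^{|J|}X_J=\Psi_\omega$. Multiplying by $Z$, we get
$$\sum_{J\subset S}(-1)^{|J|}Z_J=\Psi_\omega Z.$$
The same identity holds for every subset of $S$ in place of $S$. So M\"obius inversion gives
$$\sum_{J\subset S}(-1)^{|J|}\Psi_{\omega_J}Z_J=Z.$$

We argue by induction on $r:=|S|$, the case $r=0$ being trivial. Put
$$\eta:=(-1)^{r-1},\qquad B_J:=(\one+\eta\Psi_{\omega_J})Z_J.$$
The two factors of $B_J$ commute, so $B_J\ge0$. Moreover, $B_S$ is invertible. The two identities above yield $\sum_{J\subset S}(-1)^{|J|}B_J=\eta B_S$, that is,
\begin{equation}\label{ES}
2\eta B_S=\sum_{J\subsetneq S}(-1)^{|J|}B_J.
\end{equation}
By Lemma~\ref{domination}, $\|B_JB_S^{-1}\|\le3[G:G_J]$. Using \eqref{Heinz} and taking adjoints, we get $\|B_S^{\theta-1}B_J^{1-\theta}\|\le3[G:G_J]$. Multiply \eqref{ES} by $B_S^{\theta-1}$ from the left and apply it to $g:=(\one+\eta\Psi_\omega)^{-\theta}f$. Since $B_S^\theta g=Z^\theta f$, we obtain
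$$\|Z^\theta f\|\le\frac32\sum_{J\subsetneq S}[G:G_J]\,\big\|Z_J^\theta(\one+\eta\Psi_{\omega_J})^\theta g\big\|.$$
Put $\lambda:=9\kappa=36|\omega|+27$. By the induction hypothesis and Lemma~\ref{transfer}, the last norm is at most $|G_J|\,|J|!\,\lambda^{|J|}\cdot3\kappa N(f)$. Therefore,
$$\|Z^\theta f\|\le\frac\lambda2\,|G|\sum_{j=0}^{r-1}\binom rj j!\,\lambda^j\,N(f)\le|G|\,r!\,\lambda^r\cdot\frac12\sum_{m\ge1}\frac1{m!}\,N(f)\le C\,N(f).$$

{\it Arbitrary contractions.} For $0<u<1$, let $\PP(u)$, $W_\tau(u)$ and $N_u$ correspond to the operators $u\Psi_s$. The operators $D_\tau$ do not depend on $u$. As $u\to1$, we have $\PP(u)^\theta\to\PP^\theta$ and $W_\tau(u)^\theta\to W_\tau^\theta$ in norm.

By \eqref{low}, $\|\PP(u)^\theta D_\tau^*g\|\le C\|W_\tau(u)^\theta g\|$ for all $g$, and this inequality passes to the limit. So, if $f=\PP^\theta h$, then $|(D_\tau f,g)|\le C\|h\|\,\|W_\tau^\theta g\|$. By \eqref{Riesz}, the first inequality in \eqref{twosided} follows.

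Next, $W_\tau(u)$ commutes with $W_\tau$ and $W_\tau(u)\ge W_\tau$, whence $N_u(f)\le N(f)$. If $N(f)<\infty$, we therefore have $|(f,g)|\le C\,N(f)\|\PP(u)^\theta g\|$ for all $g$. Letting $u\to1$ and using \eqref{Riesz}, we get the second inequality.

Finally, for $G=S_n$ with $n\ge2$, we have $\kappa=2n(n-1)+3\le2n^2$. Hence $C\le n!\,(n-1)!\,(18n^2)^{n-1}\le(3n)^{4n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
The function $M$ is a seminorm, and the empty bracketing shows that $M(f)\le\|f\|$. A functional $(h,\cdot)$ is dominated by $M$ if and only if $|(D_\tau h,g)|\le\|W_\tau^\theta g\|$ for all $\tau$ and $g$. By \eqref{Riesz}, this means that $N(h)\le1$. So the Hahn--Banach theorem gives
$$M(f)=\sup\{|(h,f)|:N(h)\le1\}.$$
In the same way, $\|\PP^\theta f\|=\sup\{|(h,f)|:\|\PP^{-\theta}h\|\le1\}$. It remains to use \eqref{twosided}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Qrange} and \ref{model}]
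We first work at a single point. So we fix numbers $q_{ij}=q_{ji}\in[0,1]$ and an order of the pairs along which $d_{ij}$ is nonincreasing. They determine $V$, $w_\ell$ and $\mathcal B$.

\begin{lemma}\label{straight}
The set $\mathcal B$ is a basis of $\mathcal A_n$. The expansion of a commutator monomial $\ell$ in this basis contains only elements $b$ with $w_b\le w_\ell$.
\end{lemma}

\begin{proof}
Consider first a single iterated commutator $\ell=[\ell_1,\ell_2]$ in some of the letters. We show, by induction on the number of letters, that $\ell$ is a combination of admissible iterated commutators of weight at most $w_\ell$. Let $\{i,j\}$ be the first pair of indices in $\ell$.

If $x_i$ and $x_j$ lie in different entries, we use antisymmetry and apply the induction hypothesis to $\ell_1$ and $\ell_2$. Otherwise, we may assume that both lie in $\ell_1$. By induction, $\ell_1$ is a combination of commutators $[y,z]$ of weight $d_{ij}w_yw_z\le w_{\ell_1}$, with $x_i$ in one entry and $x_j$ in the other. By the Jacobi identity,
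$$[[y,z],\ell_2]=[[y,\ell_2],z]+[y,[z,\ell_2]].$$
Both terms on the right fall under the first case. Their weights are at most $d_{ij}^2w_yw_zw_{\ell_2}\le d_{ij}w_{\ell_1}w_{\ell_2}=w_\ell$. This completes the induction.

In a general commutator monomial, we reorder the factors by means of $yz=zy+[y,z]$. The additional terms have fewer factors, and their weight is not larger. Induction on the number of factors now shows that $\ell$ is a combination of elements $b\in\mathcal B$ with $w_b\le w_\ell$. Words are commutator monomials, so $\mathcal B$ spans $\mathcal A_n$.

The number $a_m$ of admissible iterated commutators in $m$ given letters satisfies $a_1=1$ and $a_m=\sum_{k=1}^{m-1}\binom{m-2}{k-1}a_ka_{m-k}$. Hence $a_m=(m-1)!$, which is the number of cyclic permutations of $m$ letters. By the cycle decomposition of permutations, $\mathcal B$ has $n!$ elements. So it is a basis.
\end{proof}

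Define self-adjoint contractions in $\mathcal A_n$ by
\begin{equation}\label{fibre}
\Psi_kx_\pi:=q_{\pi(k)\pi(k+1)}\,x_{\pi\pi_k}.
\end{equation}
They satisfy the braid relations, and the corresponding operator $\PP$ is $V$. In particular, $V\ge0$ by Theorem~\ref{BS}.

Let $I=\{\pi_a,\dots,\pi_{b-1}\}$, and let $R_I$ reverse the letters in the positions $a,\dots,b$ of a word. The operator $|\Delta_I|$ multiplies a word by the product of the $q_{ij}$ over all pairs of letters in these positions. If this product is positive, then $E_I$ acts on the word as $\frac12(\one+(-1)^{b-a}R_I)$. Otherwise, $E_I$ annihilates the word. Reversal multiplies an iterated commutator in $k$ letters by $(-1)^{k-1}$. Hence, if the positions $a,\dots,b$ carry a product $yz$ of two iterated commutators (or letters), then $\one+(-1)^{b-a}R_I$ turns it into $[y,z]$.

It follows that $D_\tau^*x_\pi=2^{-|\tau|}\ell_{\tau,\pi}$, provided that $q_{ij}>0$ whenever $x_i$ and $x_j$ lie in a common bracket of $\ell_{\tau,\pi}$. Let $\Pi_\tau$ be the set of these $\pi$. For the other $\pi$, we have $D_\tau^*x_\pi=0$. Furthermore, $x_\pi$ is an eigenvector of $W_\tau$, with eigenvalue between $w_{\ell_{\tau,\pi}}$ and $n^{2n}w_{\ell_{\tau,\pi}}$. Thus, for $v\in\mathcal A_n$,
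\begin{equation}\label{DW}
\|W_\tau^{-\theta}D_\tau v\|^2\asymp\sum_{\pi\in\Pi_\tau}\frac{|(\ell_{\tau,\pi},v)|^2}{w_{\ell_{\tau,\pi}}^{2\theta}}.
\end{equation}
This remains true for $\theta>1$, with constants depending also on $\theta$.

\begin{lemma}\label{matrix}
For $0<\theta\le1$, $c_b\in\mathbb C$ and $v\in\mathcal A_n$,
\begin{gather}
\Big\|V^\theta\sum_{b\in\mathcal B}c_bb\Big\|^2\asymp\sum_{b\in\mathcal B}w_b^{2\theta}|c_b|^2,\label{m1}\\
\|V^{-\theta}v\|^2\asymp\sum_{\tau,\pi}\frac{|(\ell_{\tau,\pi},v)|^2}{w_{\ell_{\tau,\pi}}^{2\theta}}.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
There are finitely many orders of the pairs, so the coefficients in Lemma~\ref{straight} are bounded in terms of $n$. Hence the right-hand side of \eqref{m2} is $\asymp\sum_{b\in\mathcal B}|(b,v)|^2/w_b^{2\theta}$. The square root of this sum is the dual of the seminorm given by the right-hand side of \eqref{m1}. In view of \eqref{Riesz}, the estimates \eqref{m1} and \eqref{m2} are therefore equivalent.

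If all $q_{ij}>0$, then \eqref{m2} follows from Theorem~\ref{main} and \eqref{DW}, so \eqref{m1} holds too. In general, we replace $q_{ij}$ with $u+(1-u)q_{ij}$, where $0<u<1$. This does not affect the order of the pairs. Both sides of \eqref{m1} are continuous as $u\to0$, so \eqref{m1}, and hence \eqref{m2}, holds in all cases.
\end{proof}

The matrix whose columns are the elements of $\mathcal B$ belongs to a finite set of invertible matrices. So part (i) of Theorem~\ref{model} follows from \eqref{m1} with $\theta=\frac12$ and the min-max principle.

We now let $\bt$ vary. By \cite[Proposition~3]{BLW},
$$(\Psi_\nu f)(\bt)=\prod_{i<j,\ \nu^{-1}(i)>\nu^{-1}(j)}Q(t_i,t_j)\cdot f(\bt_\nu),$$
and the same formula with $U$ gives $\Gamma_\nu$. Hence $(\Gamma_\pi\Psi_\nu f)(\bt)=V(\bt)_{\pi,\pi\nu}(\Gamma_{\pi\nu}f)(\bt)$. Summing over $\nu$, we get
\begin{equation}\label{inter}
\widehat{\PP_nf}(\bt)=V(\bt)\hat f(\bt),\qquad\int_{T^n}\|\hat f\|^2\,d\sigma^{\otimes n}=n!\,\|f\|^2_{\hn}.
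\end{equation}
The first identity holds pointwise for every function $f$.

For a measurable function $f$ and a real Borel function $\varphi$, put $\varphi[f](\bt):=\big(x_e,\varphi(V(\bt))\hat f(\bt)\big)$. Then $\widehat{\varphi[f]}=\varphi(V)\hat f$. Indeed, this holds for polynomials by \eqref{inter}, and on a given $S_n$-orbit in $T^n$ we may replace $\varphi$ with a polynomial. If $f\in\hn$ and $\varphi$ is bounded on $[0,n!]$, then \eqref{inter} also shows that $\varphi[f]=\varphi(\PP_n)f$.

Let $\varphi_\theta(x):=x^{-\theta}$ for $x>0$, and $\varphi_\theta(0):=0$. If $f=\PP_n^\theta h$, then $\hat f=V^\theta\hat h$ a.e., so that $\int\|V^{-\theta}\hat f\|^2d\sigma^{\otimes n}<\infty$. Conversely, if this integral is finite, then $h:=\varphi_\theta[f]$ lies in $\hn$ and $\PP_n^\theta h=f$. Furthermore,
$$|(\ell_{\tau,\pi},\hat f(\bt))|=|(\Gamma_\pi L_\tau f)(\bt)|=|(L_\tau f)(\bt_\pi)|.$$
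So Theorem~\ref{Qrange} follows by integrating \eqref{m2}.

Similarly, \eqref{weighted} follows by integrating \eqref{m1} with $\theta=\frac12$. The same estimate shows that the integral in \eqref{weighted} is comparable to $\|\psi[f]\|^2_{\hn}$ for every measurable $f$, where $\psi(x):=\sqrt x$. The map $f\mapsto\psi[f]$ sends the functions with finite integral onto
$$\big\{g\in\hn:\ \hat g(\bt)\in\Ran(V(\bt))\text{ a.e.}\big\}=\overline{\Ran(\PP_n)},$$
a preimage of $g$ being $\varphi_{1/2}[g]$. It sends $\mathcal F_n(\h)$, with the norm \eqref{Focknorm}, isometrically onto the dense subspace $\Ran(\PP_n^{1/2})$. This identifies the completion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
All our examples have $Q\ge0$. Let $(e_t)_{t\in T}$ be the standard basis of $\h$. For distinct $t_1,\dots,t_n$, the vectors $e_{t_{\pi(1)}}\otimes\dots\otimes e_{t_{\pi(n)}}$ span a subspace that reduces all $\Psi_k$. We identify it with $\mathcal A_n$. The operators $\Psi_k$ then act by \eqref{fibre}, so \eqref{DW} applies.

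(i) Let $T=\mathbb N\cup\{a,b\}$. For $m\in\mathbb N$, put $Q(m,a)=Q(a,m)=1-2^{-m}$ and $Q(m,b)=Q(b,m)=\frac12$. Let all other values of $Q$ be zero, and let
$$f:=\sum_{m\ge1}m^{-1}e_a\otimes e_b\otimes e_m.$$
For $(t_1,t_2,t_3)=(m,a,b)$, the $m$th term is $m^{-1}v$ with $v=x_2x_3x_1$. A commutator monomial that contains $[x_1,x_2]$ or $[x_2,x_1]$ is orthogonal to $v$. Every other one has weight at least $\frac12$. By \eqref{DW}, $f$ satisfies \eqref{cond} for all $\tau$ and all $\theta>0$.

The span of $x_1x_2x_3$, $x_2x_1x_3$, $x_2x_3x_1$ reduces $V$, and there
$$V=\begin{pmatrix}1&q&q/2\\ q&1&1/2\\ q/2&1/2&1\end{pmatrix},\qquad q=1-2^{-m}.$$
We have $V^{-1}v=\frac23(0,-1,2)$. The vector $y=(1,-1,0)$ satisfies $\|y\|\le\frac32$ and $\|Vy\|=\frac32\,2^{-m}$. For $1<\theta\le2$, H\"older's inequality gives $\|V^{\theta-1}y\|\le\frac32\,2^{-m(\theta-1)}$. Hence
$$\tfrac23=(y,V^{-1}v)\le\tfrac32\,2^{-m(\theta-1)}\,\|V^{-\theta}v\|.$$
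Since $\sum_m m^{-2}4^{m(\theta-1)}=\infty$, we get $f\notin\Ran(\PP_3^\theta)$. These ranges decrease as $\theta$ grows, so the same holds for $\theta>2$.

(ii) Let $\mathcal I$ be the family of the index sets of the brackets of $\ell_\tau$. These sets are intervals. Let $p(i,j)$ be the number of members of $\mathcal I$ that contain both $i$ and $j$, and let $p:=\sum_{I\in\mathcal I}(|I|-1)$. Take $T=\mathbb N\times\{1,\dots,n\}$. Put $Q((m,i),(m,j)):=1-2^{-mp(i,j)}$ for $i\ne j$, and $Q:=0$ otherwise. Let
$$f:=\sum_{m\ge1}2^{-m\theta p}\,e_{(m,1)}\otimes\dots\otimes e_{(m,n)}.$$

Consider a commutator monomial $\ell$ that occurs in \eqref{DW} for some bracketing, and let $\mathcal J$ be the family of the index sets of its brackets. Each $A\in\mathcal J$ lies in a member of $\mathcal I$, because $q_{ij}>0$ for $i=\min A$ and $j=\max A$. On the $m$th subspace, we have $w_\ell=2^{-mp(\ell)}$, where $p(\ell)$ is the number of pairs $(A,I)\in\mathcal J\times\mathcal I$ with $A\subset I$.

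A set $I$ contains at most $|I|-1$ members of $\mathcal J$, and equality forces $I\in\mathcal J$. Hence $p(\ell)\le p$, and $p(\ell)=p$ implies $\mathcal I\subset\mathcal J$. Each $I\in\mathcal I$ already contains $|I|-1$ members of $\mathcal I$, so in this case $\mathcal J=\mathcal I$. Thus $p(\ell)\le p-1$ for bracketings of a type other than that of $\tau$. For them, \eqref{cond} holds by \eqref{DW}, since $\sum_m2^{-2m\theta}<\infty$. For $\tau$ itself, the term $\pi=e$ of \eqref{DW} equals $1$ for each $m$, so \eqref{cond} fails.

(iii) Let $T$ be a single point, and let $Q=0$ or $Q=1$. In both cases, $E_{\{s\}}=0$ for all $s$. So $D_\tau=0$ for every nonempty $\tau$, and $N(f)=\|f\|$. But $\PP_n=1$ in the first case and $\PP_n=n!$ in the second.
\end{proof}

\end{document}
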